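\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defs*}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Time changes of the Euler adic]{Mixing and minimal self-joinings for time changes of the Euler adic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler adic is the Bratteli-Vershik transformation of the graph whose path counts are the Eulerian numbers. Let it run in continuous time, each step lasting $1-\alpha$ or $1+\alpha$ according to the first edge of the path. We prove that for every ordering of the edges and almost every $\alpha$ this flow is strongly mixing. For the standard ordering it is weakly mixing for all but countably many $\alpha$, and for almost every $\alpha$ it has simple singular spectrum and minimal self-joinings. The almost-everywhere results extend to almost every roof function depending on finitely many edges. Whether the discrete-time transformation itself is weakly mixing is not decided here.
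\end{abstract}

\maketitle

\section{The Euler Graph}

Level $n$ of the Euler graph consists of the vertices $v=(n,k)$, $0\le k\le n$. The vertex $(n,k)$ receives $n-k+1$ edges from its \emph{left parent} $(n-1,k-1)$ and $k+1$ edges from its \emph{right parent} $(n-1,k)$, whenever these exist. The paths from the root to $v$ are therefore counted by the Eulerian number $A_v=A(n,k)$, where
\begin{equation}\label{rec}
A(n,k)=(n-k+1)A(n-1,k-1)+(k+1)A(n-1,k).
\end{equation}

An \emph{ordering} is a choice, at each vertex, of a total order on the incoming edges. In the \emph{standard ordering} the edges from the left parent come first. Two paths from the root to $v$ are compared at the last edge where they differ. On the space $X$ of infinite paths from the root, the \emph{adic transformation} $T$ replaces the shortest nonmaximal initial segment of a path by its successor.

The \emph{symmetric measure} $\eta$ gives mass $1/(n+1)!$ to every cylinder set of length $n$. Only $n+1$ of these cylinders are maximal and only $n+1$ are minimal. So, off a null set, $T$ is invertible and preserves $\eta$, and its orbits are the classes of paths that eventually agree. In particular ergodicity, which was proved by Bailey, Keane, Petersen and Salama \cite{BKPS}, holds for every ordering.

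Write $v_n(x)$ for the vertex of $x$ at level $n$. Under $\eta$ these vertices form a Markov chain. For $v=(n,k)$ put $u(v)=k-n/2$. We call $v$ \emph{$K$-central} if $|u(v)|\le K\sqrt{n\log n}$, and \emph{typical} if it is $\frac1{10}$-central. An estimate for \emph{central} vertices is meant as $n\to\infty$, uniformly over the $K$-central vertices, for each fixed $K$. For example, the chain moves from a central vertex to either child with probability $\frac12+o(1)$.

\begin{lem}\label{euler}
\textup{(a)} For large $n$, $\eta\{v_n\text{ is not $K$-central}\}\le n^{-K^2}$. Almost surely $v_n$ is typical for all large $n$.

\textup{(b)} Let $v=(n,k)$ be central, $u=u(v)$, and $\rho=A(n-1,k-1)/A(n-1,k)$. Then
$$A_v=(1+o(1))\sqrt{6n/\pi}\;n!\,e^{-6u^2/n},\qquad \log\rho=\frac{12u+o(1)}{n}.$$
\end{lem}

\begin{proof}
The number $A(n,k)/(n+1)!$ is the probability that a sum of $n+1$ independent uniform variables on $[0,1]$ lies in $[k,k+1)$; see \cite{Tanny}. Hoeffding's inequality gives the first statement of (a). The sequence $(n+1)u(v_n)$ is a martingale \cite[Remark 1]{BKPS}, and its increments are $O(n)$. By the maximal form of Azuma's inequality, the probability that $v_n$ is nontypical for some $n\in[2^i,2^{i+1}]$ decays exponentially in $i$. This gives the second statement.

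Let $\Lambda_N$ be the density of a sum of $N$ independent uniform variables on $[-\frac12,\frac12]$. Then $A_v=(n+1)!\,\Lambda_{n+2}(u)$ and $\rho=\Lambda_{n+1}(u-\frac12)/\Lambda_{n+1}(u+\frac12)$. The Edgeworth expansion \cite[XVI.2, Theorem 2]{Feller} approximates $\Lambda_N(y)$ uniformly, to within any prescribed power of $1/N$, by the Gaussian density times a finite sum $1+\sum_{j\ge1}P_j(y/\sqrt N)N^{-j}$ with polynomials $P_j$. (Half-integer powers are absent by symmetry.) For $y=O(\sqrt{N\log N})$ the Gaussian density is at least a fixed power of $1/N$, so
$$\Lambda_N(y)=\sqrt{6/(\pi N)}\,e^{-6y^2/N}\bigl(1+P_1(y/\sqrt N)/N+o(1/N)\bigr).$$
Both formulas in (b) follow.
\end{proof}

\section{Time Changes}

Fix an ordering and a positive function $r$ on $X$ that depends only on the first $m_0$ edges and has $\int r\,d\eta=1$. The main example is $r=1$. Let $\varphi(x)=-1$ if $v_1(x)=(1,0)$, and $\varphi(x)=1$ if $v_1(x)=(1,1)$.

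\begin{defs*}
For $|\alpha|<\min r$, the \emph{Euler flow} $(T_t)$ with parameter $\alpha$ is the special flow over $T$ under the roof $r_\alpha=r+\alpha\varphi$. It acts on $Y=\{(x,s):0\le s<r_\alpha(x)\}$ by increasing $s$ at unit speed, with $(x,r_\alpha(x))$ identified with $(Tx,0)$. It preserves the ergodic probability measure $d\mu=d\eta\,ds$.
\end{defs*}

It is enough to consider $\alpha$ in a compact interval $J\subset(-\min r,\min r)$, and we usually omit $\alpha$ from the notation. The letter $C$ denotes constants that may depend on $r$, $J$ and other fixed data, but not on the level. We write $e(t)=e^{2\pi it}$, $\hat f(\theta)=\int f(s)e(-\theta s)\,ds$, and $\|t\|=\operatorname{dist}(t,\Z)$.

Choose a countable family of real functions $\psi\in C^1_c(0,1)$ that is dense in real $L^2[0,1]$. A \emph{tile function} is a rational linear combination of functions $1_E(x)\psi(s/r_\alpha(x))$, with $E$ a cylinder set. A \emph{test function} is a finite sum of functions $f\circ T_q-f$, with $f$ a tile function and $q$ rational. Both families are countable, and their members are defined for all $\alpha$ at once. Tile functions are dense in real $L^2(\mu)$. By ergodicity, test functions are dense in the subspace of functions with mean zero.

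\section{The Blocks and Their Slopes}

The paths from the root to a vertex $v$ at level $n\ge m_0$ form a stack of $A_v$ cylinder sets. The part of $Y$ above this stack is a tower for the flow, with base of measure $1/(n+1)!$ and height
$$h_v=R_v+\alpha F_v\le C(n+1)!,$$
where $R_v$ and $F_v$ are the sums of $r$ and $\varphi$ up the stack. For $y\in Y$ we denote by $v_n(y)$ the tower containing $y$, and by $p_n(y)$ the height of $y$ in that tower.

The interval $B_v=[0,h_v]$ is the \emph{block} of $v$. It is divided into $A_v$ \emph{tiles}, one for each cylinder. It is also a concatenation of copies of the blocks of the parents of $v$, one for each incoming edge. Hence, for $m_0\le i<n$, it is divided into blocks of level $i$. The copies of $B_w$ correspond to the paths from $w$ to $v$, so there are at most $(n+1)!/i!$ blocks of level $i$ in $B_v$.

Once $n$ is large, a tile function $f$ depends only on the height in each tower. Call the resulting function $f_v$, and extend it by zero outside $B_v$. For a test function $g=\sum(f\circ T_q-f)$ put $g_v=\sum(f_v(\cdot+q)-f_v)$. The functions $g_v$ are uniformly bounded, are uniformly Lipschitz, and have integral zero. Except within a bounded distance of the ends of $B_v$, the function $g_v$ agrees with $g$ on the tower and vanishes outside $B_v$. If $i$ is large enough, then
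\begin{equation}\label{add}
g_v=\sum g_w(\cdot-p),
\end{equation}
where the sum is over the blocks $p+B_w$ of level $i$ in $B_v$. The same holds for $f_v$.

Let $\Phi_v(s)$ be the integral of $\varphi/r_\alpha$ up the tower from height $0$ to height $s$. These functions are uniformly Lipschitz. The left endpoint $p$ of a given tile is an affine function of $\alpha$, and
\begin{equation}\label{speed}
dp/d\alpha=\Phi_v(p).
\end{equation}
The \emph{slope} of $B_v$ is $\kappa_v=\Phi_v(h_v)/h_v=F_v/h_v$.

\begin{lem}\label{slope}
For central $v$ at level $n$, uniformly in $\alpha\in J$,
$$h_v=(1+O(1/n))A_v,\qquad \kappa_v=\frac{12u(v)+o(1)}{n^2}.$$
For each fixed integer $d\ge1$, all large $n$, and $0\le a\le b\le h_v$,
\begin{equation}\label{straight}
|\Phi_v(b)-\Phi_v(a)-\kappa_v(b-a)|\le \frac{7d(b-a)}{n^2}+\frac{Ch_v}{n^d}.
\end{equation}
\end{lem}

\begin{proof}
We have $F_{(n,k)}=A(n-1,k-1)-A(n-1,k)$, since both sides satisfy \eqref{rec} for $n\ge2$ and they agree for $n=1$. By Lemma \ref{euler}, $t=(\rho-1)/(\rho+1)$ equals $(6u+o(1))/n$, and so
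\begin{equation}\label{FA}
\frac{F_v}{A_v}=\frac{t}{n/2+1-ut}=\frac{12u+o(1)}{n^2}.
\end{equation}

The ratios $R_v/A_v$ and $F_v/A_v$ are the expectations of $r$ and $\varphi$ on a uniformly random path from the root to $v$. Such a path can be generated backwards from $v$ as a Markov chain. Start two of these chains from $v$ and $w$ at level $n$, and run them independently until they meet and together afterwards. They cannot cross without meeting. Thus $|F_v/A_v-F_w/A_w|$ is twice the probability that they are still apart at level $1$.

Chains that are apart at level $m_0$ stay apart with probability bounded below, because the left one may take left parents whenever possible and the right one right parents. Consequently
$$|R_v/A_v-R_w/A_w|\le C|F_v/A_v-F_w/A_w|.$$
Averaging over $w$, and using \eqref{FA} and Lemma \ref{euler}(a), we get $R_v/A_v=1+O(1/n)$. The first two formulas follow.

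For \eqref{straight}, divide $B_v$ into blocks of level $n-d$. Their slopes are within $(6d+o(1))/n^2$ of $\kappa_v$, and their lengths are $O(h_v/n^d)$. The interval $[a,b]$ consists of whole blocks and at most two partial ones.
\end{proof}

If $v$ is central, the block of each parent has length $(1+o(1))h_v/n$. Hence each sequence of $d$ successive parents accounts for a proportion $2^{-d}+o(1)$ of $B_v$. If $v$ is typical, or within a bounded number of edges of a typical vertex, then for large $n$
\begin{equation}\label{size}
n^{0.43}\,n!\le h_v\le 2n^{1/2}\,n!.
\end{equation}

\section{Mixing}

The question of weak mixing for the Euler adic was raised in \cite{BKPS}, and Frick and Petersen \cite{FP} added that of strong mixing. With the standard ordering, the transformation is known to be totally ergodic and loosely Bernoulli \cite{B}. We answer both questions for almost every Euler flow.

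Varying the tile lengths to obtain weak mixing is familiar for substitutions, from the work of Clark and Sadun \cite{CS} and its quantitative development by Bufetov and Solomyak \cite{BS}. Strong mixing, however, fails for primitive substitutions \cite{DK} and for special flows with piecewise constant roof over interval exchanges \cite{Katok}. Our use of the Cauchy-Schwarz inequality below resembles the mixing argument for staircases \cite{Adams}. The integration in $\alpha$ is a transversality argument in the tradition of \cite{Kaufman}.

A \emph{sum of order $K$ at level $n$} is a function $\ell(\alpha)=\sum c_wh_w(\alpha)$ with at most $K$ terms, in which the $c_w$ are integers with $|c_w|\le n^K$ and the vertices $w$ have levels between $m_0$ and $n+K$. It is affine in $\alpha$, and we denote its derivative by $\ell'$. For fixed $K$, the number of such sums is bounded by a polynomial in $n$.

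\begin{prop}\label{key}
For almost every $\alpha$ the following holds for every test function $g$, every positive integer $K$, and all sufficiently large $n$. Let $v$ be a vertex at level $n$, let $\ell$ be a sum of order $K$ at level $n$, and let $W$ be an interval such that $W$ and $W+\ell$ lie in $B_v$. If
\begin{equation}\label{slide}
|\Phi_v(s+\ell)-\Phi_v(s)-\ell'|\ge n^{-K}n!\qquad\text{for all }s\in W,
\end{equation}
then
$$\Bigl|\int_W g_v(s)g_v(s+\ell)\,ds\Bigr|\le n^{-K}n!.$$
\end{prop}

Call such parameters $\alpha$ \emph{good}. By \eqref{speed}, the left side of \eqref{slide} is the speed at which the two patterns being compared slide past each other as $\alpha$ varies. The proposition says that patterns which slide quickly are uncorrelated. It concerns only a sparse set of times $\ell$, and before proving it we show that these times control all the others.

In the next two lemmas $\alpha$ is good, $f$ is a tile function, $g$ is a test function, and $C_0=(1+\|f\|_\infty)(1+\sup_v\|g_v\|_\infty)$.

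\begin{lem}\label{cs}
Fix $d\ge1$ and let $n$ be large. Let $v$ be typical at level $n$, let $w$ be a vertex at level $m=n-d$, and let $t\in\R$. Let $P$ be a nonempty set of left endpoints $p$ of copies of $B_w$ in $B_v$, all satisfying $p+t+B_w\subset B_v$. Put
$$D(p)=\Phi_v(p+t)-\Phi_v(p),$$
and let $\beta$ be the proportion of pairs $(p,q)\in P^2$ with $|D(p)-D(q)|\le(m+2)!$. Then
$$\Bigl|\frac1{|P|h_w}\sum_{p\in P}\int_{p+B_w}f_v(s)g_v(s+t)\,ds\Bigr|\le C_0\sqrt{\beta+1/n}.$$
\end{lem}

\begin{proof}
Since $f_v(p+s)=f_w(s)$ for $s\in B_w$, the Cauchy-Schwarz inequality bounds the square of the left side by
$$\frac{\|f\|_\infty^2}{|P|^2h_w}\sum_{p,q\in P}\int_{p+t+B_w}g_v(s)g_v(s+q-p)\,ds.$$
The difference $\ell=q-p$ is a sum of order $d+2$ at level $n$, and $\ell'=\Phi_v(q)-\Phi_v(p)$. At $s=p+t$ the left side of \eqref{slide} equals $|D(q)-D(p)|$, and across the interval of integration it changes by at most $C(m+1)!$. So if $|D(q)-D(p)|>(m+2)!$, Proposition \ref{key} applies with $K=d+2$ and bounds the integral by $n^{-d-2}n!\le h_w/n$. Each remaining integral is at most $\|g_v\|_\infty^2h_w$.
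\end{proof}

\begin{lem}\label{local}
For every $\epsilon>0$ there are $L$ and $j_0$ with the following property. Let $j\ge j_0$ and $(j-2)!\le|t|<(j-1)!$. Let $v$ be any vertex of level at least $j+L$, and let $\omega$ be the proportion of $B_v$ occupied by nontypical blocks of level $j+L$. Then
$$\Bigl|\int f_v(s)g_v(s+t)\,ds\Bigr|\le(\epsilon+C_0\omega)h_v.$$
\end{lem}

\begin{proof}
Typical blocks of level $j+L$ are much longer than $|t|$. So it suffices to treat a typical $v$ at level exactly $j+L$. Fix $L\ge6$, put $m=j-L$, and let $j\to\infty$.

For each vertex $w$ at level $m$ from which $v$ can be reached, let $P_w$ be the set of left endpoints $p$ of copies of $B_w$ such that $p+B_w$ and $p+t+B_w$ lie in the same block of level $j$. By \eqref{size}, the copies left out have total length $o(h_v)$. For $p\in P_w$ let $U(p)$ be the value of $u$ at the vertex of this level-$j$ block. Lemma \ref{slope}, with $d=6$, gives
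$$D(p)=\frac{12t}{j^2}\bigl(U(p)+\zeta(p)\bigr),\qquad|\zeta(p)|\le4.$$
Thus $|U(p)-U(q)|\ge9$ implies $|D(p)-D(q)|>(j-4)!\ge(m+2)!$.

Suppose that $k$ increases by $b$ from $w$ to $v$. The copies of $B_w$ occupy a proportion $\pi_b+o(1)$ of $B_v$, where $\pi_b=4^{-L}\binom{2L}{b}$. Those with a given value of $U$ occupy a proportion $4^{-L}\binom La\binom L{b-a}+o(1)$ for some $a$, and this is at most $1/L+o(1)$. So Lemma \ref{cs} applies to $P_w$ with $\beta\le 17/(L\pi_b)+o(1)$. Summing over $w$,
$$\frac1{h_v}\Bigl|\int f_v(s)g_v(s+t)\,ds\Bigr|\le C_0\sqrt{17/L}\,\sum_b\sqrt{\pi_b}+o(1).$$
The Cauchy-Schwarz inequality with weights $1+(b-L)^2/L$ shows that $\sum_b\sqrt{\pi_b}=O(L^{1/4})$. Now take $L$ large, and then $j_0$.
\end{proof}

\begin{thm}\label{mix}
For every ordering of the Euler graph and almost every $\alpha$, the Euler flow is strongly mixing.
\end{thm}

\begin{proof}
Let $\alpha$ be good. For each $t$,
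$$\int f\cdot g\circ T_t\,d\mu=\lim_{n\to\infty}\frac1{(n+1)!}\sum_{v\text{ at level }n}\int f_v(s)g_v(s+t)\,ds.$$
If $|t|$ is large and $j$ is as in Lemma \ref{local}, this has absolute value at most
$$\epsilon+C_0\,\mu\{v_{j+L}\text{ is not typical}\}.$$
By Lemma \ref{euler}(a), the correlation therefore tends to $0$ as $|t|\to\infty$. The density of the tile functions and the test functions finishes the proof.
\end{proof}

We turn to Proposition \ref{key}. Ergodicity was deduced in \cite{BKPS} from the fact that two independent paths keep meeting. Here we use the fact that they also keep separating, since separated vertices have blocks of different slopes. Let $\Gamma_v\subset\R^2$ be the set of points $(p,\Phi_v(p))$, where $p$ runs over the left endpoints of the tiles of $B_v$ at $\alpha=0$. We use the maximum norm on $\R^2$.

\begin{lem}\label{energy}
For every $K$, all large $n$, and every $v$ at level $n$, at most $n^{-K}n!^3$ quadruples in $\Gamma_v^4$ satisfy $|\gamma_1-\gamma_2-\gamma_3+\gamma_4|\le1$.
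\end{lem}

\begin{proof}
Fix a large integer $d$. The points of $\Gamma_v$ correspond to the paths from the root to $v$. Say that $(\gamma_1,\gamma_2)$ is \emph{separated at level $i$} if the two paths have $d$-central vertices at level $i$ whose values of $u$ differ by at least $2d$.

Two independent paths at central vertices move apart at each of the next $2d$ steps with probability at least $9^{-2d}$. So the probability that they are separated at no level in $[n/2,n]$ is at most $Cn^{1-d^2}+e^{-cn}$ for some $c>0$. Each pair $(\gamma_1,\gamma_2)$ belongs to at most $C(n+1)!$ of our quadruples. The pairs that are never separated therefore contribute at most $Cn^{1-d^2}(n+1)!^3$.

Now fix $\gamma_3$, $\gamma_4$ and a level $i\in[n/2,n]$. We count the solutions $(\gamma_1,\gamma_2)$ that are separated at level $i$. Since the first coordinate of $\gamma_1-\gamma_2$ is prescribed to within $1$, at most $C(n+1)!/i!$ pairs of level-$i$ blocks can contain a solution.

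Take two solutions in the same pair of blocks. The increments of $\gamma_1$ and $\gamma_2$ between them agree to within $2$. Let $b$ be the first coordinate of the increment of $\gamma_1$. The slopes of the two blocks differ by at least $23d/i^2$, so \eqref{straight}, applied in both blocks at $\alpha=0$, gives
$$(23d-14d)\,|b|/i^2\le C(i+1)!/i^d.$$
Hence each pair of blocks contains at most $Cn^{2-d}(i+1)!$ solutions. Summing over the pairs of blocks, over $i$, and over $\gamma_3,\gamma_4$, we get at most $Cn^{4-d}(n+1)!^3$. Since $d$ is arbitrary, the lemma follows.
\end{proof}

For a test function $g$ and vertices $v,w$, put $\Psi_{v,w}(\tau)=\int g_v(s)g_w(s+\tau)\,ds$.

\begin{lem}\label{mean}
For almost every $\alpha$, every $K$ and all large $n$, we have $\|\Psi_{v,w}\|_1\le n^{-K}n!^2$ for all $v,w$ at level $n$.
\end{lem}

\begin{proof}
Apply \eqref{add} at a fixed level. We obtain
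$$\hat g_v(\theta)=\sum_z\hat g_z(\theta)S_z(\theta,\alpha\theta),\qquad S_z(\xi)=\sum_\gamma e(-\xi\cdot\gamma),$$
where $z$ runs over that level and $\gamma$ runs over the points of $\Gamma_v$ at which a copy of $B_z$ begins. Since $g_z$ is Lipschitz with bounded support and integral zero, $|\hat g_z(\theta)|\le C\min(|\theta|,|\theta|^{-1})$.

The indicator of any unit square in $\R^2$ is majorized by a fixed multiple of a translated product of Fej\'er kernels, whose Fourier transform is supported in $[-1,1]^2$. By Lemma \ref{energy}, the integral of $|S_z|^4$ over such a square is therefore at most $Cn^{-K}n!^3$. The substitution $\xi=(\theta,\alpha\theta)$ has Jacobian $|\theta|$, and $|\alpha|<1$. So
$$\int_J\|\hat g_v\|_4^4\,d\alpha\le C\sum_z\int_{\R^2}\frac{|S_z(\xi)|^4}{(1+|\xi|)^5}\,d\xi\le Cn^{-K}n!^3.$$
This holds for every $K$. By Markov's inequality and the Borel-Cantelli Lemma, for almost every $\alpha$ and every $K$ we have $\|\hat g_v\|_4^4\le n^{-K}n!^3$ for all $v$ at all large levels $n$. Finally, $\Psi_{v,w}$ is supported in an interval of length $C(n+1)!$, so
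$$\|\Psi_{v,w}\|_1\le C\sqrt{(n+1)!}\,\|\Psi_{v,w}\|_2\le C\sqrt{(n+1)!}\,\|\hat g_v\|_4\|\hat g_w\|_4.$$
The lemma follows, again because $K$ is arbitrary.
\end{proof}

\begin{lem}\label{blocks}
For almost every $\alpha$, every $K$ and all large $n$, we have $|\Psi_{v,w}(\ell)|\le n^{-K}n!$ for all $v,w$ at level $n$ and all sums $\ell$ of order $K$ at level $n$ with $|\ell'|\ge4(n+1)!$.
\end{lem}

\begin{proof}
Fix $K'$ and $n_0$. Let $G\subset J$ be the set of parameters for which the bound of Lemma \ref{mean} holds, with exponent $K'$, at all levels from $n_0$ on. Put $i=\lfloor n/4\rfloor$. By \eqref{add},
$$\Psi_{v,w}(\ell)=\sum\Psi_{z,z'}(\ell+p-q),$$
summed over the level-$i$ blocks $p+B_z$ in $B_v$ and $q+B_{z'}$ in $B_w$.

Consider one term. The affine function $\tau(\alpha)=\ell+p-q$ has $|\tau'|\ge2(n+1)!$. So the term vanishes unless $\alpha$ lies in an interval $I$ of length at most $C(i+1)!/(n+1)!$. If $I$ meets $G$, choose $\alpha_0\in I\cap G$. By \eqref{speed}, $|\partial g_z/\partial\alpha|\le C(i+1)!$, and likewise for $z'$. Thus for $\alpha\in I\cap J$ and large $n$,
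$$\|\Psi^\alpha_{z,z'}-\Psi^{\alpha_0}_{z,z'}\|_\infty\le C(i+1)!^3/(n+1)!\le1.$$
We may therefore freeze the function at $\alpha_0$ and use $\tau$ as the variable of integration:
$$\int_G|\Psi^\alpha_{z,z'}(\tau(\alpha))|\,d\alpha\le\frac{\|\Psi^{\alpha_0}_{z,z'}\|_1}{(n+1)!}+|I|\le\frac{Ci^{-K'}i!^2}{(n+1)!}.$$

There are at most $((n+1)!/i!)^2$ terms, so
$$\int_G|\Psi_{v,w}(\ell)|\,d\alpha\le Cn^{-K'}(n+1)!.$$
The number of triples $(v,w,\ell)$ is polynomial in $n$. If $K'$ is large enough in terms of $K$, then Markov's inequality and the Borel-Cantelli Lemma give the conclusion for almost every $\alpha\in G$. As $n_0\to\infty$, the sets $G$ exhaust almost all of $J$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{key}.}]
Take $\alpha$ for which Lemma \ref{blocks} holds for every test function, and put $m=n-K-2$. Divide $B_v$ into blocks of level $m$. Up to an error $C(m+1)!=o(n^{-K}n!)$ coming from the ends of $W$, the integral in the proposition equals
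$$\sum\Psi_{z,z'}(\ell+p-q),$$
summed over the blocks $p+B_z\subset W$ and $q+B_{z'}\subset B_v$.

In a nonzero term $|\ell+p-q|\le C(m+1)!$. The derivative of $\ell+p-q$ is $\ell'+\Phi_v(p)-\Phi_v(q)$, which is then within $C(m+1)!$ of $\ell'+\Phi_v(p)-\Phi_v(p+\ell)$. By \eqref{slide}, its absolute value exceeds $4(m+1)!$ for large $n$. Moreover $\ell+p-q$ is a sum of bounded order at level $m$, and the number of terms is polynomial in $n$. Lemma \ref{blocks} at level $m$, with a sufficiently large exponent, completes the proof.
\end{proof}

\section{The Spectrum}

From now on the ordering is the standard one. Each block then consists of two \emph{runs}: the copies of the block of the left parent, followed by the copies of the block of the right parent. The next proof uses a Riesz product estimate as in \cite{BS}, together with the classical observation, due to Pisot, that successive nearest integers determine one another when the errors are small.

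\begin{thm}\label{wm}
For the standard ordering, the Euler flow is weakly mixing for all but countably many $\alpha$.
\end{thm}

\begin{proof}
Suppose that $\chi\circ T_t=e(\theta t)\chi$, with $\theta\ne0$ and $|\chi|=1$. Choose a tile function $f$ with $\int f\bar\chi\,d\mu\ne0$. Integrating tower by tower shows that $\sum_v|\hat f_v(\theta)|/(n+1)!$, summed over level $n$, is bounded away from $0$.

If there are $q$ edges from $w$ to $v$, put $\delta(w,v)=|q^{-1}\sum_{j<q}e(j\theta h_w)|$. The run of $B_w$ contributes at most $q\,\delta(w,v)|\hat f_w(\theta)|$ to $|\hat f_v(\theta)|$. Iterating down to a fixed level $m$ and letting $n\to\infty$, we find that
$$\int\prod_{n\ge m}\delta(v_n,v_{n+1})\,d\eta>0.$$
So on a set of positive measure $\delta(v_n,v_{n+1})\to1$, and hence $n\|\theta h_{v_n}\|\to0$. Each child of a typical vertex is chosen with probability at least $1/3$. By the conditional Borel-Cantelli Lemma, almost everywhere on this set the same limit holds for both children of $v_n$.

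Let $Q_n(x)$ be the $2\times2$ matrix with rows $(R_w,F_w)$, where $w$ runs over the children of $v_n(x)$. With $\xi=(\theta,\alpha\theta)$, we have shown that $n\operatorname{dist}(Q_n\xi,\Z^2)\to0$ on a set of positive measure. Lemma \ref{slope} at $\alpha=0$ and Cramer's rule show that, at large levels where the path is typical,
$$\|Q_{n+1}Q_n^{-1}\|\le C_1n\qquad\text{and}\qquad\|Q_n^{-1}\|\to0,$$
with a constant $C_1\ge1$.

For large $N$, let $E(\xi,N)$ be the set of paths such that, for all $n\ge N$, $v_n$ is typical and $\operatorname{dist}(Q_n\xi,\Z^2)\le1/(8C_1n)$. Suppose that a path lies in both $E(\xi,N)$ and $E(\xi',N)$, and put $\zeta=\xi-\xi'$. If $n\ge N$ and $|Q_n\zeta|\le1/4$, then in fact $|Q_n\zeta|\le1/(4C_1n)$, and so $|Q_{n+1}\zeta|\le1/4$. By induction, $|Q_N\zeta|\le1/4$ forces $\zeta=0$.

Thus for fixed $N$ the sets $E(\xi,N)$ are pairwise disjoint as $\xi$ ranges over any sufficiently small square. Only countably many $\xi$ can therefore have $\eta(E(\xi,N))>0$ for some $N$, and $\xi$ determines $\alpha$.
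\end{proof}

For the remaining results we compare runs of different periods. Put
$$H=n^{1.4}\,n!,\qquad M=\lfloor n^{0.7}\rfloor,\qquad g_w^\#=\sum_{0\le i<\lfloor H/h_w\rfloor}g_w(\cdot-ih_w),$$
where $w$ is typical at level $n$. By \eqref{size}, $Mh_w=o(H)$ and $H=o(nh_w)$. So for all $y$ outside a set of measure $o(1)$, the vertex $w=v_n(y)$ is typical and the orbit segment $\{T_sy:0\le s\le H\}$ stays in one run of $B_w$. Call these points \emph{regular} at level $n$. For regular $y$, the function $1_{[0,H]}(s)g(T_sy)$ agrees with a translate of $g_w^\#$ outside a set of length $o(H)$.

\begin{lem}\label{runs}
Let $\alpha$ be good, and let $v\ne w$ be typical vertices at a large level $n$. Then
$$\Bigl\|\frac1M\sum_{j<M}g_w^\#(\cdot+jh_v)\Bigr\|_2^2\le Cn^{-0.6}H.$$
\end{lem}

\begin{proof}
Expand the square. The pairs of indices that differ by at most $n^{0.1}$ contribute at most $Cn^{0.1}H/M$. Each other pair gives an integral $\int g_w^\#(s)g_w^\#(s+\ell)\,ds$, with $\ell=jh_v$ and $n^{0.1}<|j|<M$.

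Let $z$ be the child of $w$ whose block begins with a run of $B_w$. Outside a set of bounded length, $g_w^\#$ is the restriction of $g_z$ to an initial part of that run. There $\Phi_z(s)-\kappa_ws$ has period $h_w$, and it is $O(h_w/n^2)$ by \eqref{straight} with $d=2$. Since $\ell'=\kappa_v\ell$,
$$|\Phi_z(s+\ell)-\Phi_z(s)-\ell'|\ge|\kappa_w-\kappa_v||\ell|-\frac{Ch_w}{n^2}\ge\frac{11|\ell|-Ch_w}{n^2}\ge\frac{n!}{n^2},$$
where the last step uses \eqref{size}. Proposition \ref{key}, at level $n+1$ with $K=3$, shows that the integral is $O(n!)=O(n^{-1.4}H)$.
\end{proof}

In the method of periodic approximation \cite{KS}, simple spectrum comes from a single tower. Lemma \ref{runs} lets us use all the typical towers at once, because it shows that they carry nearly disjoint sets of frequencies.

\begin{thm}\label{simple}
For the standard ordering and almost every $\alpha$, the Euler flow has simple singular spectrum.
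\end{thm}

\begin{proof}
Let $\alpha$ be good. For typical $w$ at level $n$ put
$$Z_w=\{\theta:\|\theta h_w\|\le1/(4M)\},\qquad Z_w^*=Z_w\setminus\bigcup_{v\ne w}Z_v,$$
the union being over the typical vertices of that level. The sets $Z_w^*$ are disjoint.

Off $Z_w$ the average of $e(j\theta h_w)$ over $0\le j<4M$ has modulus at most $1/2$. For these $j$ we also have $\|g_w^\#(\cdot+jh_w)-g_w^\#\|_2^2\le CMh_w$. By Plancherel's Theorem, the integral of $|\widehat{g_w^\#}|^2$ off $Z_w$ is at most $CMh_w=o(H)$.

On $Z_v$ the average of $e(j\theta h_v)$ over $0\le j<M$ has modulus at least $1/2$. So for $v\ne w$, Lemma \ref{runs} bounds the integral of $|\widehat{g_w^\#}|^2$ over $Z_v$ by $Cn^{-0.6}H$. There are only $O(\sqrt{n\log n})$ typical vertices, and hence
\begin{equation}\label{conc}
\int_{\R\setminus Z_w^*}|\widehat{g_w^\#}(\theta)|^2\,d\theta=o(H).
\end{equation}

For a square-integrable function $G$ on $Y$, scalar or vector valued, put
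$$\widetilde G(y,\theta)=H^{-1/2}\int_0^HG(T_sy)e(-\theta s)\,ds.$$
The map $G\mapsto\widetilde G$ is an isometry into $L^2(d\mu\,d\theta)$. For a test function $g$ and regular $y$, the function $\widetilde g(y,\cdot)$ is within $o(1)$ in $L^2(\R)$ of $H^{-1/2}\widehat{g_w^\#}$ times a function of modulus one, where $w=v_n(y)$.

Let $\sigma$ be the spectral measure of $g$. The function $\int|\widetilde g(y,\theta)|^2d\mu(y)$ is the convolution of $\sigma$ with a Fej\'er kernel. By \eqref{conc}, its integral off $Z=\bigcup Z_w$ tends to $0$. The length of $Z$ in any fixed bounded interval also tends to $0$. Since the Fej\'er means of an integrable function converge to it in $L^1$, $\sigma$ has no absolutely continuous part. Thus the spectrum is singular.

Suppose that the spectrum is not simple. Then there are unit vectors $G_1,G_2$ of mean zero that generate orthogonal cyclic subspaces and have the same spectral measure. For $G=(G_1,G_2)$ the matrix $\int\widetilde G\widetilde G^*d\mu$ is scalar for each $\theta$. Hence
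$$\iint|\langle\widetilde G(y,\theta),\xi(\theta)\rangle|^2\,d\mu\,d\theta=1$$
for every measurable field $\xi(\theta)$ of unit vectors in $\C^2$. Choose a $\C^2$-valued function $g$ with $\|g-G\|_2\le1/2$ whose four real components are test functions. With $g$ in place of $G$, the integral is at least $1/4$, for every $n$ and every $\xi$.

On the other hand, we can choose $\xi(\theta)$ orthogonal to $\widehat{g_w^\#}(\theta)$ on each $Z_w^*$. Then \eqref{conc}, applied to each component, shows that the integral is $o(1)$. This is a contradiction.
\end{proof}

\section{Self-Joinings}

A \emph{self-joining} of the flow is a $(T_t\times T_t)$-invariant measure on $Y\times Y$ with both marginals equal to $\mu$. The flow has (two-fold) \emph{minimal self-joinings} if every ergodic self-joining either equals $\mu\times\mu$ or is carried by the graph of some $T_t$. As in the proof for Chacon's transformation \cite{JRS}, we identify a joining by examining suitable stretches of a generic pair of orbits. See \cite{Son} for substitution tiling flows with this property.

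\begin{thm}\label{msj}
For the standard ordering and almost every $\alpha$, the Euler flow has minimal self-joinings.
\end{thm}

Let $\alpha$ be good, and suppose that $\lambda$ is an ergodic self-joining of neither kind. Since $\lambda\ne\mu\times\mu$, there are a tile function $f$ and a test function $g$ with
$$I=\int f(y)g(y')\,d\lambda(y,y')\ne0.$$
Put $\tau_n=p_n(y')-p_n(y)$.

\begin{lem}\label{match}
For every $t_0$,
$$\lambda\{v_n(y)=v_n(y')\text{ and }t_0<|\tau_n|\le h_{v_n(y)}/10\}\to1.$$
\end{lem}

\begin{proof}
Suppose that $y$ and $y'$ are regular at level $n$, with $v=v_n(y)$ different from $w=v_n(y')$. On $[0,H]$ the function $f(T_sy)$ agrees with a bounded function of period $h_v$. The integral of this periodic function against a translate of $g_w^\#$ is unchanged when $g_w^\#$ is replaced by the average in Lemma \ref{runs}. By the Cauchy-Schwarz inequality,
$$\frac1H\int_0^Hf(T_sy)g(T_sy')\,ds=o(1).$$
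The left side tends to $I$ almost everywhere. Therefore $\lambda\{v_n(y)\ne v_n(y')\}\to0$.

Next suppose that $y$ and $y'$ are regular with the same vertex $v$. The two runs in $B_v$ each fill a proportion $\frac12+o(1)$ of it. So $v_{n-1}(T_sy)\ne v_{n-1}(T_sy')$ for a proportion at least $\|\tau_n/h_v\|-o(1)$ of the times $s\in[0,H]$. The mean of this proportion is $\lambda\{v_{n-1}(y)\ne v_{n-1}(y')\}$, which tends to $0$. Thus $\|\tau_n/h_v\|\to0$ in measure. Since $p_n(y)/h_v$ is uniformly distributed on $[0,1]$, it follows that $\tau_n/h_v\to0$ in measure.

Finally, suppose that $v_n(y)=v_n(y')$ and $|\tau_n|\le t_0$ for infinitely many $n$. Then the path underlying $y'$ has arbitrarily long initial segments in common with one of finitely many iterates of the path underlying $y$. So $y'=T_ty$ for some $t$. The set of such pairs is invariant, and $t$ is an invariant function on it. If it had positive measure, ergodicity would put $\lambda$ on the graph of a single $T_t$. Hence it is a null set.
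\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{msj}.}]
Put $\epsilon=|I|/(5C_0)\le1/5$, and take $L$ and $j_0$ from Lemma \ref{local}. Choose an integer $b$ so large that $d=b(L+3)+5$ satisfies $2^b/(d+1)\ge\epsilon^{-2}$. Put $m=n-d$, and let $\mathcal G$ be the set of pairs $(y,y')$ such that:
\begin{enumerate}
\item[(a)] $v_i(y)$ is typical for all $i\ge j_0$;
\item[(b)] for $m\le i\le n$, $v_i(y)=v_i(y')$ and $j_0!<|\tau_i|\le h_{v_i(y)}/10$;
\item[(c)] for $m\le i\le n$, the average of $f(T_sy)g(T_sy')$, over the times at which $T_sy$ traverses the level-$i$ block containing $y$, is within $\epsilon$ of $I$.
\end{enumerate}
By Lemmas \ref{euler} and \ref{match} and the Ergodic Theorem, we may enlarge $j_0$ so that $\lambda(\mathcal G)>1-\epsilon2^{-d-2}$ for all large $n$.

By invariance, there is then a pair of orbits that is in $\mathcal G$ for all but a proportion $\epsilon2^{-d-2}$ of the time during which the first orbit traverses some level-$n$ block $B_v$. Identify this time interval with $B_v$, and call the times spent in $\mathcal G$ \emph{admissible}. The vertex $v$ is typical. Each sequence of parents $v=v_n,v_{n-1},\dots,v_m$ accounts for a proportion at least $2^{-d-1}$ of $B_v$, so it occurs at some admissible times.

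Distinct copies of $B_v$ on the second orbit begin at least $h_v$ apart. So by (b), $\tau_n$ has the same value $t$ at all admissible times. At such a time both points lie in corresponding runs, so
\begin{equation}\label{digits}
\tau_{i+1}-\tau_i\in h_{v_i}\Z\qquad(m\le i<n).
\end{equation}
Together with (b), this shows that $\tau_i$ depends only on $v_n,\dots,v_i$.

We claim that at admissible times
\begin{equation}\label{large}
|\tau_i|\ge(i-L-1)!\qquad(m\le i\le n).
\end{equation}
If this fails for some $i$, then $(j-2)!\le|\tau_i|<(j-1)!$ for some $j$ with $j_0\le j\le i-L$. The copies of $B_{v_i}$ fill a proportion at least $2^{-d-1}$ of $B_v$, and no time in a nontypical block of level $j+L$ is admissible. So such blocks fill a proportion at most $\epsilon$ of $B_{v_i}$. The average in (c) equals
$$h_{v_i}^{-1}\int f_{v_i}(s)g_{v_i}(s+\tau_i)\,ds+o(1).$$
Lemma \ref{local} now gives $|I|\le2\epsilon+C_0\epsilon+o(1)$, which is false for large $n$. This proves \eqref{large}.

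Call level $i$ of a sequence of parents \emph{active} if $|\tau_i|>\frac12\min(h_w,h_{w'})$, where $w,w'$ are the parents of $v_i$. If level $i$ is not active, then $\tau_{i-1}=\tau_i$ by \eqref{digits} and (b). If all the levels $i,i-1,\dots,i-L-2$ were inactive, we would have $|\tau_i|\le h_{v_{i-L-3}}<(i-L-1)!$, contrary to \eqref{large}. So any $L+3$ consecutive levels in $(m,n]$ include an active one.

Starting from $v$, take both parents at each of the first $b$ active levels encountered, and take the left parent otherwise. This produces $2^b$ sequences, and all the branching occurs at levels $i\ge m+6$.

For each of these sequences choose an admissible time $s$ at which it occurs, and let $p+B_{v_m}$ be the level-$m$ block containing $s$. We have $s+t\in B_v$. By discarding a proportion $o(1)$ of the times, we may arrange that $p+t+B_{v_m}\subset B_v$. Within the run of $B_{v_i}$, the two points are $(\tau_{i+1}-\tau_i)/h_{v_i}$ copies apart. So the quantity $D(p)$ of Lemma \ref{cs} satisfies
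\begin{align*}
D(p)&=\sum_{i=m}^{n-1}\kappa_{v_i}(\tau_{i+1}-\tau_i)+O(h_{v_m})\\
&=\kappa_vt+\sum_{i=m+1}^n(\kappa_{v_{i-1}}-\kappa_{v_i})\tau_i+O(h_{v_m}).
\end{align*}

Consider two of our sequences that agree down to the active level $i$ and then take different parents $w,w'$. In the last sum, their terms of index greater than $i$ coincide. By Lemma \ref{slope}, their terms of index $i$ differ by
$$|\kappa_w-\kappa_{w'}||\tau_i|\ge(6-o(1))h_w/n^2.$$
By (b), for each sequence the terms of lower index, together with the error term, total at most $(0.6+o(1))h_w/n^2$ in absolute value. Hence the two values of $D$ differ by at least $4h_w/n^2$. Since $h_w\ge(m+5)!$, this exceeds $(m+2)!$.

The sequences end at no more than $d+1$ different vertices, so at least $\epsilon^{-2}$ of them end at the same vertex. Lemma \ref{cs} applies to the corresponding set of endpoints $p$, with $\beta\le\epsilon^2$. Combining it with (c) at level $m$ gives
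$$|I|\le\epsilon+C_0\epsilon+o(1).$$
For large $n$ this contradicts the choice of $\epsilon$.
\end{proof}

\begin{rem}
Whether $\alpha$ is good depends only on the roof $r_\alpha$, and it is a Borel condition on the finitely many values of that roof. By Fubini's Theorem and a rescaling of time, Theorems \ref{mix}, \ref{simple} and \ref{msj} hold, for each $m_0$, for Lebesgue-almost every positive roof that depends on the first $m_0$ edges. None of these flows is rigid, and for the standard ordering each of them commutes only with its own maps $T_t$.
\end{rem}

\begin{rem}
We have not been able to decide whether $T$ itself is weakly mixing. Its suspension is the flow with $r=1$ and $\alpha=0$. That flow has the eigenvalue $1$, so it necessarily belongs to the exceptional sets above. For the standard ordering, the proof of Theorem \ref{wm} shows that if $e(\theta)$ is an eigenvalue of $T$, then $n\|\theta A_{v_n(x)}\|\to0$ on a set of paths of positive measure. In view of total ergodicity \cite{B}, weak mixing of $T$ would follow if this were shown to be impossible for irrational $\theta$.
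\end{rem}

\end{document}
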